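\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\Pot}{\mathfrak{N}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Hi}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Response theory without a light cone:\\ gapped lattice fermions with Coulomb and\\ other long-range interactions}
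\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify linear and higher order response theory at zero temperature for gapped lattice fermions with long-range interactions. This includes the unscreened Coulomb interaction $1/|x|$, of arbitrary strength, in two dimensions. Only the unperturbed Hamiltonian has to be gapped, and the perturbation may be a macroscopic electric field. If a perturbation of strength $\eps$ is switched on in a time between $\eps^{-\kappa}$ and $\eps^{-1/2+\kappa}$, with $\kappa>0$, then spatial averages of local observables follow the perturbation series to all orders, uniformly in the volume. In dimension $d\ge2$ it suffices that the couplings between locally neutral operators decay like $|x|^{-\alpha}$ with $\alpha>d$. For $\alpha=d$ the result is false.

The polynomial light cone on which earlier proofs rest is not available in this generality. We use the positivity of the energy instead, and show that it prevents the errors of the adiabatic expansion from proliferating.

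\medskip
\noindent\textbf{Keywords.} Linear response theory, Kubo formula, Coulomb interaction, long-range interactions, adiabatic theorem, almost-stationary states.

\medskip
\noindent\textbf{AMS Mathematics Subject Classification (2020).} 81Q15; 81V70; 82C10.
\end{abstract}

\section{Introduction}

Kubo's formula \cite{Ku} expresses the response of a system to a weak field through its equilibrium correlations. Deriving it from the Schr\"odinger equation, with errors that stay small in large volumes and for slow switching, is an old problem of mathematical physics \cite{S}. For gapped ground states of short-range lattice systems it has been solved. Bachmann, De Roeck and Fraas \cite{BDF} treated perturbations that keep the gap open. Teufel \cite{T} removed this condition by showing that the system is driven into a \emph{non-equilibrium almost-stationary state} (NEASS).

Electrons, however, interact through the Coulomb potential. In the fractional quantum Hall effect, the motivating example of \cite{T}, it is this interaction that creates the gap, so it cannot be treated as a small correction. The existing theory is far from covering it. Becker, Teufel and Wesle \cite{BTW} allow interactions that decay faster than every power, and suggest that this class is optimal for their all-orders theorem. Teufel and Wessel \cite{TW} construct the spectral flow for two-body power laws with exponent larger than $3d+1$. They name response theory as their long-term goal and note that their method would need a very large exponent.

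The obstacle lies in the last step of these proofs. The adiabatic expansion leaves an error of order $\eps^n$ per site, and this error is multiplied by the volume of the Lieb--Robinson light cone. One therefore needs that volume to grow polynomially in time. For couplings $|x|^{-\alpha}$ with $d<\alpha<2d$ there are time-dependent Hamiltonians that send a signal over a distance $R$ in a time polylogarithmic in $R$ \cite{TGDLG}. The Coulomb potential in the plane is not even summable, and the dipole--dipole coupling it induces has $\alpha=3$, which lies in this range.

In this article we prove response theory to all orders for every $\alpha>d$, and in particular for the two-dimensional Coulomb gas on a lattice. The hypothesis is a gap for the unperturbed Hamiltonian. We do not assume weak coupling, translation invariance, a unique ground state, or stability of the gap. An example shows that $\alpha>d$ cannot be relaxed to $\alpha\ge d$.

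In two respects the conclusion is weaker than in the short-range theory. The dynamical error is controlled on spatial average, and the total time must be shorter than $\eps^{-1/2}$ by a small power of $\eps$. We do not know whether the exponent $1/2$ is optimal. The three-dimensional Coulomb interaction corresponds to the endpoint $\alpha=d$ and is not covered.

The proof has two parts. The first is a bound on nested commutators of time-evolved extensive observables: they grow at most like $\exp(C|t|^\vartheta)$ with $\vartheta<1$. Together with the gap, this suffices to construct the NEASS and to bound all response coefficients. It does not suffice to control the dynamics, since inserted into Duhamel's formula it would only reach times polylogarithmic in $1/\eps$.

The second part replaces the light cone. In the adiabatic frame, let $E$ be the excess energy per site. Let $\Delta$ measure how far the observables that leave the ground state space invariant have moved from their ground state values. No unitary can push the energy below its minimum, and this leads, schematically, to
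\[
|\dot\Delta|\lesssim\sqrt{E\Delta}\,,\qquad |\dot E|\lesssim\eps\sqrt{E\Delta}\,.
\]
Errors can thus grow only at the rate $\sqrt\eps$, however fast signals may travel.

Several ingredients come from earlier work. The algebraic construction of the adiabatic frame is that of \cite{BDF,MT,T}, and the inverse of the Liouvillian is that of \cite{HW,BMNS}. Our preliminary exponential bound is a variant of the estimates in \cite{HK,BP}. Its self-improvement is modelled on arguments in long-range percolation \cite{Bi,CD}. The variational inequality for the energy is the one behind Bloch's theorem on persistent currents \cite{Bo}, and is an operator version of Glaeser's inequality \cite{G}; see \cite{OYL} for related velocity bounds at low energy. What is added here is its iteration over a Lie algebra of observables. For extensions of response theory in other directions we refer to \cite{HT} (gap only in the bulk), \cite{DEF} (mobility gap without interactions) and \cite{GLMP,HLW} (low temperature).

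The paper is organised as follows. Section~\ref{sec:frame} defines the class of Hamiltonians and states the commutator bound. Section~\ref{sec:neass} contains the results on the NEASS. Section~\ref{sec:response} contains the main result, Theorem~\ref{thm:response}, and the statement that its decay assumption is sharp. The dynamical statements follow from the adiabatic theorem of Section~\ref{sec:adi}. The proofs are in Section~\ref{sec:proofs}, except for that of the commutator bound, which occupies the three appendices.

\section{The mathematical framework}\label{sec:frame}

\subsection{The lattice and the observables}

Let $d\ge2$ and $\Lambda=(\Z/M\Z)^d$. We write $|x|$ for the periodic $\ell^\infty$-distance of $x$ to the origin and $Q_R(x):=\{y:|y-x|\le R\}$. Every site carries $s$ fermionic modes. The annihilation operator of the mode $i$ is $c_i$, and $\nn_x$ is the number of particles at $x$.

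For $X\subset\Lambda$ let $\A(X)$ be the unital algebra generated by the operators $c_i^*c_j$ with $i,j$ located in $X$. It consists of the operators supported in $X$ that conserve the particle number. Algebras of disjoint sets commute. We fix a range $r\in\N$ and put $\A_x:=\A(Q_r(x))$. For $\varphi:\Lambda\to\R$ we set
\[
\Pot(\varphi):=\sum_x\varphi(x)\nn_x\,,\qquad
\nabla_j\varphi(x):=\varphi(x+e_j)-\varphi(x)\,,\qquad
|\nabla\varphi|:=\sum_{j=1}^d|\nabla_j\varphi|\,.
\]
Let $\mathcal V$ be the set of operators
\begin{equation}\label{eq:V}
\sum_{x\in\Lambda}O_x+\Pot(v)\qquad\text{with}\quad O_x=O_x^*\in\A_x\,,\quad\|O_x\|\le1\,,\quad|\nabla v|\le1\,.
\end{equation}
The potential $v$ itself may be of order $M$.

States are compared in the seminorm
\[
\|\varrho\|_\av:=\frac1{|\Lambda|}\sum_{x\in\Lambda}\ \sup\big\{|\tr(\varrho\, O)|:O\in\A_x,\ \|O\|\le1\big\}\,.
\]
For self-adjoint $\varrho$ this is the supremum of $|\Lambda|^{-1}\tr(\varrho B)$ over all $B\in\mathcal V$ with $v=0$.

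\subsection{Long-range Hamiltonians}

\begin{definition}[\bf Long-range Hamiltonians]\label{def:H}
Let $\alpha,J>0$ and $F(x):=(1+|x|)^{-\alpha}$. A self-adjoint operator $H_0$ is of class $(\alpha,J)$ if, up to an additive constant, $H_0=K+W$ with $K$ and $W$ as follows.
\begin{enumerate}
\item[\rm(i)] $K=\sum_{x,y}\Phi_{xy}$. Each $\Phi_{xy}$ is a finite sum $\sum_lO_lO_l'$ with $O_l\in\A_x$, $O'_l\in\A_y$ and $\sum_l\|O_l\|\|O_l'\|\le JF(x-y)$.
\item[\rm(ii)] $W=\frac12\sum_{x,y}w(x,y)\nn_x\nn_y+\Pot(w_0)$. The function $w_0$ is arbitrary, and $w$ is real and symmetric with
\[
|\nabla^x_j\nabla^y_k\,w(x,y)|\le JF(x-y)\qquad\text{for all }x,y,j,k\,.
\]
\end{enumerate}
\end{definition}

The operator $K$ accommodates finite-range hopping, with magnetic fields and disorder, finite-range many-body interactions, and power-law exchange couplings. In $W$ only the mixed second differences of $w$ need to decay. The main example is
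\begin{equation}\label{eq:coulomb}
w(x,y)=\frac{e^2}{\delta_M(x-y)^{\sigma}}\quad(x\ne y)\,,\qquad
\delta_M(z)^2:=\sum_{j=1}^d\frac{M^2}{\pi^2}\sin^2\frac{\pi z_j}{M}\,,
\end{equation}
with $\sigma>0$, any coupling constant $e^2$, and bounded $w(x,x)$. It satisfies (ii) with $\alpha=\sigma+2$ and $J$ independent of $M$. A neutralising background is included in $w_0$. The condition $\alpha>d$ reads $\sigma>d-2$, so it holds for the Coulomb potential $\sigma=1$ in $d=2$.

We write $\tau_t(A):=\E^{\I tH_0}A\E^{-\I tH_0}$ and $\Li_AB:=\I[A,B]$. Constants $C$ may depend on $d,s,r,\alpha,J$, on the gap $g$ and the exponent $\kappa$ introduced below, on the orders of expansions, and on the switching function. They never depend on $M$, on $\eps$ and $\eta$, or on the particular $H_0$ and $V$.

\begin{proposition}[\bf Growth of nested commutators]\label{prop:growth}
Let $H_0$ be of class $(\alpha,J)$ with $\alpha>d$. There is $\vartheta=\vartheta(d,\alpha)\in(0,1)$ such that for every $k\ge1$, all $X_0,\dots,X_k\in\mathcal V$, all $O\in\A_x$ and all $|t_0|,\dots,|t_k|\le T$,
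\begin{align*}
\|\Li_{\tau_{t_k}(X_k)}\cdots\Li_{\tau_{t_1}(X_1)}O\|&\le C\,\E^{CT^\vartheta}\,\|O\|\,,\\
\|\Li_{\tau_{t_k}(X_k)}\cdots\Li_{\tau_{t_1}(X_1)}\tau_{t_0}(X_0)\|&\le C\,\E^{CT^\vartheta}\,|\Lambda|\,.
\end{align*}
\end{proposition}

\noindent The proof is given in Appendices~\ref{app:exp}--\ref{app:higher}. It does not use a gap.

\section{Non-equilibrium almost-stationary states}\label{sec:neass}

We consider Hamiltonians $H_0+\eps V$ with $\eps\in(0,1]$, under the following assumptions.

\medskip
\noindent{\bf (A1) Assumptions on $H_0$.}\\
{\em The operator $H_0$ is of class $(\alpha,J)$ with $\alpha>d$. Let $\Hi$ be the Fock space or one of its sectors of fixed particle number, and choose the additive constant such that the lowest eigenvalue of $H_0$ on $\Hi$ is zero. For some $e_*\in[0,J]$, the operator $H_0|_\Hi$ has no spectrum in $(e_*,e_*+g)$, where $g>0$.}

\medskip
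\noindent{\bf (A2) Assumptions on the perturbation.}\\
{\em The operator $V$ belongs to $\mathcal V$.}
\medskip

Let $P$ be the spectral projection of $H_0|_\Hi$ for $[0,e_*]$, and let $\rho_0:=P/\tr P$. The ground state may thus be degenerate or nearly degenerate, as is expected for fractional Hall states on a torus.

In a fixed volume, $P$ continues analytically to a spectral projection $P_\eps$ of $(H_0+\eps V)|_\Hi$. We define $\rho_1,\rho_2,\dots$ by
\[
P_\eps/\tr P=\sum_{j\ge0}\eps^j\rho_j\,.
\]
The radius of convergence may shrink to zero as $M\to\infty$. The next two statements give the series a meaning that is independent of the volume.

\begin{theorem}[\bf Almost-stationary states]\label{thm:neass}
Assume (A1) and (A2). There are self-adjoint operators $A_1,A_2,\dots$ such that the states
\[
\Pi_n:=\E^{\I S_n}\rho_0\,\E^{-\I S_n}\,,\qquad S_n:=\sum_{j=1}^n\eps^jA_j\,,
\]
have the following property. If $\kappa\in(0,\frac14]$, $m\in\N$ and $\kappa(n+1)\ge4m+4$, then
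\[
\big\|\E^{-\I t(H_0+\eps V)}\,\Pi_n\,\E^{\I t(H_0+\eps V)}-\Pi_n\big\|_\av\le C\eps^m
\qquad\text{for }0\le t\le\eps^{-\frac12+\kappa}\,.
\]
\end{theorem}

\begin{proposition}[\bf Expansion of the NEASS]\label{prop:expand}
Assume (A1) and (A2). For all $k\le n$, $x\in\Lambda$ and $O\in\A_x$,
\[
|\tr(\rho_kO)|\le C\|O\|\,,\qquad
\Big|\tr(\Pi_nO)-\sum_{j=0}^k\eps^j\tr(\rho_jO)\Big|\le C\eps^{k+1}\|O\|\,.
\]
\end{proposition}

\section{Linear response theory}\label{sec:response}

Let $f:\R\to\R$ be smooth, with $f=0$ on $(-\infty,-1]$ and $f=1$ on $[0,\infty)$. The switching process is described by
\begin{equation}\label{eq:schr}
\I\eta\,\tfrac{\D}{\D t}\rho(t)=[H_0+\eps f(t)V,\rho(t)]
\end{equation}
with $\rho(-1)=\rho_0$. The physical time that has elapsed at the rescaled time $t$ is $(1+t)/\eta$. To justify response theory one has to expand $\rho(t)$ in $\eps$, with an error that is uniform in the volume and in a range of switching rates $\eta$ tending to zero.

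\begin{theorem}[\bf Response theory to all orders]\label{thm:response}
Assume (A1) and (A2), and let $n\in\N$ and $\kappa\in(0,\frac14]$. There is a constant $C$, independent of the volume, such that
\begin{equation}\label{eq:response}
\Big\|\rho(t)-\sum_{j=0}^n\eps^j\rho_j\Big\|_\av\le C\eps^{n+1}
\end{equation}
for all $\eps,\eta\in(0,1]$ and $t\ge0$ with
\[
\eps^{-\kappa}\le\frac1\eta\le\frac{1+t}\eta\le\eps^{-\frac12+\kappa}\,.
\]
The response coefficients $\tr(\rho_jO)$, $O\in\A_x$, are bounded uniformly in $x$ and $M$, and they do not depend on $f$, $\eta$ or $t$. The first one is given by Kubo's formula,
\begin{equation}\label{eq:kubo}
\tr(\rho_1O)=\lim_{\eta\searrow0}\ \I\int_0^\infty\E^{-\eta u}\,\tr\big(\rho_0[V,\tau_u(O)]\big)\,\D u\,.
\end{equation}
\end{theorem}

\begin{remark}
(a) The absolute values in $\|\cdot\|_\av$ stand inside the sum, so \eqref{eq:response} does not rely on cancellations between sites. Apply it at order $n+k$ and use Markov's inequality. It follows that the expansion to order $n$ holds with error $C\eps^{n+1}$ at all sites except a fraction $C\eps^k$. If $H_0$ and $V$ are periodic with a fixed period, it holds at every site.

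(b) Let $d=2$, let $K$ be a magnetic hopping Hamiltonian, and let $w$ be the Coulomb potential \eqref{eq:coulomb}. The potential $v(x)=\operatorname{dist}(x_1,M\Z)$ produces a constant electric field on each half of the torus. The voltage $\eps M/2$ may be arbitrarily large compared with the gap. Whenever $H_0$ is gapped, the theorem shows that the mean Hall current density in either half is given by Kubo's formula, up to an error of order $\eps^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:response}]
Apply Theorem~\ref{thm:adi} below with $t_0=-1$, $m=n+1$ and an order $\tilde n$ such that $\kappa(\tilde n+1)\ge4m+4$. By Proposition~\ref{prop:frame}, the super-adiabatic state equals $\rho_0$ at $t=-1$ and $\Pi_{\tilde n}$ for $t\ge0$. Hence $\|\rho(t)-\Pi_{\tilde n}\|_\av\le C\eps^{n+1}$. Proposition~\ref{prop:expand} now gives \eqref{eq:response} and the bound on the coefficients. Formula \eqref{eq:kubo} is verified in Section~\ref{sec:proofexpand}.
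\end{proof}

The decay assumption is the best possible power law for the class of Definition~\ref{def:H}.

\begin{proposition}[\bf Failure at $\alpha=d$]\label{prop:sharp}
For $\alpha=d$ there is a sequence of systems that satisfy all the other requirements of (A1) and (A2), with fixed $s,r,J,g$, and for which the following holds. The linear response coefficients of on-site observables of norm one are unbounded. Moreover, \eqref{eq:response} with $n=2$ fails for every volume-independent $C$.
\end{proposition}

\section{The adiabatic theorem}\label{sec:adi}

We first specify the operators from which the adiabatic frame is built. A \emph{system} is a choice of $(\Lambda,\Hi,H_0,P,V)$ satisfying (A1) and (A2) with the fixed parameters, together with a test observable $B\in\mathcal V$ with $v=0$. An \emph{operator-family} assigns an operator to every system. It is \emph{of volume order} if its norm is at most $C|\Lambda|$ for all systems.

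Let $\fg$ be the real linear span of the operator-families
\begin{equation}\label{eq:g}
\int\Li_{\tau_{t_k}(X_k)}\cdots\Li_{\tau_{t_1}(X_1)}\tau_{t_0}(X_0)\,\D\nu(t_0,\dots,t_k)\,,\qquad k\ge0\,,\quad X_i\in\{V,B\}\,.
\end{equation}
Here $\nu$ is a real measure that does not depend on the system and satisfies $\int\exp(c\sum_i|t_i|^\vartheta)\,\D|\nu|<\infty$ for every $c>0$. Further, let
\[
\fd:=\big\{Y\in\fg:\ [Y,P]=0\ \text{ and }\ \Li_{H_0}^jY\in\fg\ \text{ for all }j\ge1\big\}\,.
\]
All these operators are self-adjoint and leave $\Hi$ invariant. Constants in estimates involving elements of $\fg$ may depend on these elements, but not on the system.

Fix $\vartheta'\in(\vartheta,1)$. Let $\omega$ be the Fourier transform of a real, even function of Gevrey class $1/\vartheta'$ supported in $[-g,g]$, normalised by $\int\omega=1$. Then $\omega$ is real and even, and $\omega$ and each of its derivatives decay like $\exp(-c|t|^{\vartheta'})$ for some $c>0$. Following \cite{HW,BMNS}, put
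\[
\overline A:=\int_\R\omega(t)\,\tau_t(A)\,\D t\,,\qquad
\Inv(A):=-\int_\R\omega(t)\int_0^t\tau_u(A)\,\D u\,\D t\,.
\]

\begin{lemma}\label{lem:algebra}
Let $A,A',A^{(1)},\dots,A^{(k)}\in\fg$.
\begin{enumerate}
\item[\rm(i)] The families $\Li_AA'$, $\Inv(A)$ and $A-\overline A$ belong to $\fg$ and are of volume order.
\item[\rm(ii)] One has $\Li_{H_0}\Inv(A)=A-\overline A$ and $\overline A\in\fd$. If $Y,Y'\in\fd$, then $\Li_YY'\in\fd$ and $\Li_{H_0}Y\in\fd$.
\item[\rm(iii)] For $O\in\A_x$ one has $\|\Li_{A^{(1)}}\cdots\Li_{A^{(k)}}O\|\le C\|O\|$.
\end{enumerate}
\end{lemma}

In the rest of this section $f$ is any smooth real function that is bounded together with all its derivatives. We put $\lambda:=\max\{\eps,\eta\}\le1$.

\begin{proposition}[\bf The adiabatic expansion]\label{prop:frame}
Assume (A1) and (A2). There are $S_{jk}(t)\in\fg$ and $D_{jk}(t)\in\fd$, for $j\ge1$ and $k\ge0$, which do not depend on $B$ and have the following properties.
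\begin{enumerate}
\item[\rm(i)] Each of them is a finite sum of fixed elements of $\fg$, respectively $\fd$, multiplied by monomials $f^{(k_1)}(t)\cdots f^{(k_j)}(t)$ with $k_1+\dots+k_j=k$. For $S_{jk}$ these elements lie in $\Inv(\fg)$.
\item[\rm(ii)] For $n\ge1$ let $S:=\sum_{j+k\le n}\eps^j\eta^kS_{jk}$, $D:=\sum_{j+k\le n}\eps^j\eta^kD_{jk}$ and $U:=\E^{\I S}$. Then $H_0+D$ is the Taylor polynomial of degree $n$ in $(\eps,\eta)$ of
\[
H':=U^*(H_0+\eps fV)U-\I\eta\,U^*\dot U\,,
\]
and $\|H'-H_0-D\|\le C\lambda^{n+1}|\Lambda|$.
\end{enumerate}
\end{proposition}

By (i) we have $S_{j0}=f^jA_j$ with $A_j\in\fg$. These are the operators in Theorem~\ref{thm:neass}. On an interval where $f=0$ we have $S=0$, and on an interval where $f=1$ we have $S=S_n$. We call $\Pi_n(t):=U(t)\rho_0U(t)^*$ the super-adiabatic state.

\begin{theorem}[\bf The adiabatic theorem]\label{thm:adi}
Assume (A1) and (A2). Let $\kappa\in(0,\frac14]$, $m\in\N$ and $\kappa(n+1)\ge4m+4$. If $0<\eta\le\eps^\kappa$ and $\rho$ solves \eqref{eq:schr} with $\rho(t_0)=\Pi_n(t_0)$, then
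\[
\|\rho(t)-\Pi_n(t)\|_\av\le C\eps^m\qquad\text{for}\quad0\le\frac{t-t_0}\eta\le\eps^{-\frac12+\kappa}\,.
\]
\end{theorem}

\noindent Theorem~\ref{thm:neass} is the case $f\equiv1$, $\eta=\eps^\kappa$, written in physical time.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The adiabatic expansion}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
By the Jacobi identity, $\Li_A$ is a linear combination of integrals of products of the maps $\Li_{\tau_t(V)}$ and $\Li_{\tau_t(B)}$. Therefore $\Li_AA'$ is a combination of terms \eqref{eq:g} with $k\ge1$, and these are of volume order by Proposition~\ref{prop:growth}. The same proposition gives (iii).

The decay of $\omega$ and of its derivatives shows that $\overline A$, $\Inv(A)$ and $\Li_{H_0}^j\overline A=(-1)^j\int\omega^{(j)}(t)\tau_t(A)\,\D t$ belong to $\fg$.

The only terms \eqref{eq:g} that may fail to be of volume order are those with $k=0$ and $X_0=V$. An operator $O\in\A_x$ commutes with the total particle number, so $\|[O,\Pot(v)]\|=\|[O,\Pot(v-v(x))]\|\le C\|O\|$. Hence $\|[H_0,\Pot(v)]\|=\|[K,\Pot(v)]\|\le C|\Lambda|$. It follows that
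\[
\|\tau_u(A)-A\|\le C(1+|u|)\,|\Lambda|\qquad\text{for every }A\in\fg\,.
\]
Since $\int\omega=1$ and $\int t\,\omega(t)\,\D t=0$, both $A-\overline A$ and $\Inv(A)$ are of volume order.

Finally, $\Li_{H_0}\tau_u(A)=\frac{\D}{\D u}\tau_u(A)$ gives the identity in (ii). The matrix elements of $\overline A$ between eigenvectors of $H_0$ whose energies differ by at least $g$ vanish, so $[\overline A,P]=0$. The last claim in (ii) holds because $\Li_{H_0}$ is a derivation and $[H_0,P]=0$.
\end{proof}

We will repeatedly use Taylor's formula in the form
\begin{equation}\label{eq:taylor}
\Big\|\E^{\Li_Y}X-\sum_{k<l}\tfrac1{k!}\Li_Y^kX\Big\|\le\tfrac1{l!}\|\Li_Y^lX\|\qquad(Y=Y^*)\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
We have
\[
H'=\E^{-\Li_S}(H_0+\eps fV)+\eta\int_0^1\E^{-u\Li_S}\dot S\,\D u\,.
\]
For $j\ge1$ and $j+k\le n$, the coefficient of $\eps^j\eta^k$ is $\Li_{H_0}S_{jk}+R_{jk}$. Here $R_{jk}$ is a Lie polynomial in $fV$ and in those $S_{j'k'}$, $\dot S_{j'k'}$ and $\Li_{H_0}S_{j'k'}$ for which $j'+k'<j+k$. Define recursively
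\[
S_{jk}:=-\Inv(R_{jk})\,,\qquad D_{jk}:=\overline{R_{jk}}\,.
\]
If $R_{jk}\in\fg$, then Lemma~\ref{lem:algebra} gives $S_{jk}\in\fg$, $D_{jk}\in\fd$ and $\Li_{H_0}S_{jk}=D_{jk}-R_{jk}\in\fg$. So the recursion stays in $\fg$, and the coefficient in question equals $D_{jk}$. Each factor $\eps$ enters together with a factor $f$, and each factor $\eta$ with a time derivative. This proves (i).

For the remainder, expand the exponentials by \eqref{eq:taylor} with $l=n+1$. Every term of degree larger than $n$, including those bounding the Taylor remainders, is a commutator of two elements of $\fg$ or a term of $\eta\dot S$. All of these are of volume order by Lemma~\ref{lem:algebra}(i).
\end{proof}

\subsection{Proof of the adiabatic theorem}

Put $T:=\eps^{-1/2+\kappa}$, and let $t$ range over $[t_0,t_0+\eta T]$. Since $\lambda\le\eps^\kappa$, the choice of $n$ gives
\begin{equation}\label{eq:small}
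(1+T)\lambda^{n+1}\le2\eps^{4m+3}\,.
\end{equation}
The state $\rho':=U^*\rho\, U$ solves $\I\eta\dot\rho'=[H',\rho']$ with $\rho'(t_0)=\rho_0$. We write
\[
\langle X\rangle_t:=|\Lambda|^{-1}\tr(\rho'(t)X)\,,\qquad
\langle X\rangle_*:=|\Lambda|^{-1}\tr(\rho_0X)\,.
\]
The first lemma says that $H'$ may be replaced by $H_0+D$ in the equations of motion.

\begin{lemma}\label{lem:eom}
For $X\in\fd$ and for $X=H_0$,
\[
\Big|\langle X\rangle_t-\langle X\rangle_*-\frac1\eta\int_{t_0}^t\langle\Li_{H_0+D(u)}X\rangle_u\,\D u\Big|\le C\eps^{4m+3}\,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D:=\eta\partial_t+\Li_{H_0}+\eps f\Li_V$. For every differentiable $Z(t)$ we have $\eta\frac{\D}{\D t}\tr(\rho Z)=\tr(\rho\,\mathcal DZ)$. The definition of $H'$ gives
\begin{equation}\label{eq:exact}
\mathcal D\,\E^{\Li_S}X=\E^{\Li_S}\Li_{H'}X\,.
\end{equation}
Let $\tilde X$ and $\tilde Z$ be the Taylor polynomials of degree $n$ in $(\eps,\eta)$ of $\E^{\Li_S}X$ and of $\E^{\Li_S}\Li_{H_0+D}X$. Both $\Li_SX$ and $\Li_{H_0+D}X$ are polynomials of degree at most $n$ with coefficients in $\fg$. So all discarded terms are commutators of elements of $\fg$, and \eqref{eq:taylor} yields
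\[
\|\E^{\Li_S}X-\tilde X\|+\|\E^{\Li_S}\Li_{H_0+D}X-\tilde Z\|\le C\lambda^{n+1}|\Lambda|\,.
\]
The map $\Li_{H_0}$ preserves the degree, and the other two terms of $\mathcal D$ raise it by one. Comparing Taylor polynomials in \eqref{eq:exact} therefore gives
\[
\mathcal D\tilde X-\tilde Z=(\eta\partial_t+\eps f\Li_V)\tilde X_n\,,
\]
where $\tilde X_n$ is the part of $\tilde X$ of degree exactly $n$. Its coefficients are sums of commutators in $\fg$ and, if $X=H_0$, of elements of $\Li_{H_0}\Inv(\fg)$. By Lemma~\ref{lem:algebra} the right-hand side has norm at most $C\lambda^{n+1}|\Lambda|$. Now integrate $\eta\frac{\D}{\D t}\tr(\rho\tilde X)=\tr(\rho\,\mathcal D\tilde X)$, and use $\tr(\rho\,\E^{\Li_S}Z)=\tr(\rho'Z)$ and \eqref{eq:small}.
\end{proof}

The second lemma takes the place of the light cone.

\begin{lemma}[\bf Energy inequality]\label{lem:energy}
For $Y\in\fg$, $\theta>0$ and $l\ge2$,
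\[
\theta\,|\langle\Li_{H_0}Y\rangle_t|\le\langle H_0\rangle_t+\sum_{k=2}^{l-1}\theta^k\,|\langle\Li_Y^kH_0\rangle_t|+\theta^l\,\frac{\|\Li_Y^lH_0\|}{|\Lambda|}\,.
\]
\end{lemma}

\begin{proof}
The operators $\E^{\pm\theta\Li_Y}H_0$ are non-negative on $\Hi$. Expand them by \eqref{eq:taylor}, take the expectation in $\rho'(t)$, and choose the sign that makes the linear term non-positive. Note that $\Li_YH_0=-\Li_{H_0}Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adi}]
The left-hand side is at most $2$, so we may assume that $\eps$ is small.

\emph{Step 1: small volumes.} Suppose that $|\Lambda|\le\eps^{-2m-1}$. The operator $H_0+D$ commutes with $\rho_0$. Duhamel's formula, Proposition~\ref{prop:frame} and \eqref{eq:small} bound the trace norm of $\rho'(t)-\rho_0$ by $CT\lambda^{n+1}|\Lambda|\le C\eps^{2m+2}$, and the claim follows. From now on $|\Lambda|>\eps^{-2m-1}$, so that
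\begin{equation}\label{eq:E0}
\langle H_0\rangle_*\le J\eps^{2m+1}\,.
\end{equation}

\emph{Step 2: the iteration.} Let $E:=\sup_t\langle H_0\rangle_t$. For $b\ge0$ consider the following statement.
\begin{itemize}
\item[$(\mathrm P_b)$] For every $X\in\fd$ of volume order there is a constant $C_X$ such that $\sup_t|\langle X\rangle_t-\langle X\rangle_*|\le C_X\eps^b$.
\end{itemize}
The statement $(\mathrm P_0)$ is trivial. We show that for $b\le2m$,
\begin{equation}\label{eq:iter}
(\mathrm P_b)\quad\Longrightarrow\quad E\le C\eps^{b+1}\ \text{ and }\ (\mathrm P_{b+\kappa})\,.
\end{equation}

Let $Y\in\fd$. For $k\ge2$ the family $\Li_Y^kH_0$ is a commutator of two elements of $\fd$, so it lies in $\fd$ and is of volume order. Its expectation in $\rho_0$ vanishes because $[Y,\rho_0]=0$. Thus $(\mathrm P_b)$ gives $|\langle\Li_Y^kH_0\rangle_t|\le C\eps^b$. Lemma~\ref{lem:energy} with $\theta=\sqrt\eps$ and $l=4m+2$ now yields
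\begin{equation}\label{eq:speed}
|\langle\Li_{H_0}Y\rangle_t|\le\eps^{-1/2}\big(E+C_Y\eps^{b+1}\big)\,.
\end{equation}

By Proposition~\ref{prop:frame}(i), $D(t)/\eps$ is a linear combination, with bounded coefficients, of finitely many fixed elements of $\fd$. Apply \eqref{eq:speed} to these elements, and use Lemma~\ref{lem:eom} for $X=H_0$ together with \eqref{eq:E0}. Since $T\sqrt\eps=\eps^\kappa$, we obtain
\[
E\le C\eps^{2m+1}+C\eps^\kappa\big(E+\eps^{b+1}\big)\,.
\]
For small $\eps$ this gives $E\le C\eps^{b+1}$.

Now let $X\in\fd$ be of volume order. By \eqref{eq:speed}, $|\langle\Li_{H_0}X\rangle_t|\le C\eps^{b+1/2}$. For $Y\in\fd$ the family $\Li_YX$ lies in $\fd$, is of volume order, and has expectation zero in $\rho_0$. Hence $(\mathrm P_b)$ gives $|\langle\Li_{D(t)}X\rangle_t|\le C\eps^{b+1}$. By Lemma~\ref{lem:eom},
\[
|\langle X\rangle_t-\langle X\rangle_*|\le C\eps^{4m+3}+CT\eps^{b+1/2}\le C\eps^{b+\kappa}\,.
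\]
This proves \eqref{eq:iter}. For a given $X$ we used $(\mathrm P_b)$ for only finitely many families, so all constants are uniform in the system. After finitely many steps we arrive at $(\mathrm P_{2m})$ and at $E\le C\eps^{2m+1}$.

\emph{Step 3: general observables.} Let $X\in\fg$ be of volume order, and write $X=\overline X+\Li_{H_0}Y$ with $Y=\Inv(X)$. The statement $(\mathrm P_{2m})$ applies to $\overline X$. The second term has expectation zero in $\rho_0$, and $\Li_Y^2H_0=-\Li_Y(X-\overline X)$ is of volume order. Lemma~\ref{lem:energy} with $l=2$ and $\theta=\eps^m$ gives $|\langle\Li_{H_0}Y\rangle_t|\le C\eps^m$. Therefore
\begin{equation}\label{eq:final}
|\langle X\rangle_t-\langle X\rangle_*|\le C\eps^m\,.
\end{equation}
For the test observable $B$ we have
\[
|\Lambda|^{-1}\tr\big((\rho(t)-\Pi_n(t))B\big)=\langle\E^{-\Li_S}B\rangle_t-\langle\E^{-\Li_S}B\rangle_*\,.
\]
Up to an error of norm $C\lambda^{n+1}|\Lambda|$, the operator $\E^{-\Li_S}B$ is a linear combination, with bounded coefficients, of finitely many fixed elements of $\fg$ of volume order. So \eqref{eq:final} bounds the right-hand side by $C\eps^m$. The constant does not depend on $B$, and taking the supremum over $B$ completes the proof.
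\end{proof}

\subsection{Proof of the expansion of the NEASS}\label{sec:proofexpand}

\begin{proof}[Proof of Proposition~\ref{prop:expand} and of \eqref{eq:kubo}]
We have $\tr(\Pi_nO)=\tr(\rho_0\,\E^{-\Li_{S_n}}O)$. By \eqref{eq:taylor} and Lemma~\ref{lem:algebra}(iii), the Taylor coefficients of this function of $\eps$ are bounded by $C\|O\|$, and the remainder after order $k$ is bounded by $C\eps^{k+1}\|O\|$.

To identify the coefficients, fix the system and let $\eps\to0$. Proposition~\ref{prop:frame} with $f\equiv1$ and $\eta=\eps$ gives
\[
\E^{-\I S_n}(H_0+\eps V)\,\E^{\I S_n}=H_0+D+\mathcal O(\eps^{n+1})\,,\qquad[D,P]=0\,,\quad D=\mathcal O(\eps)\,.
\]
For small $\eps$, the Riesz projection of $(H_0+D)|_\Hi$ along a contour at distance $g/2$ from $[0,e_*]$ is $P$. Hence $P_\eps/\tr P=\Pi_n+\mathcal O(\eps^{n+1})$, and the coefficients of order $j\le n$ are $\tr(\rho_jO)$.

Since $A_1=-\Inv(V)$, we get $\tr(\rho_1O)=\I\tr([\rho_0,\Inv(V)]\,O)$. Only the blocks of $\Inv(V)$ that are off-diagonal with respect to $P$ contribute. On these blocks, $\Inv(V)=\Li_{H_0}^{-1}V=\lim_{\eta\searrow0}\int_0^\infty\E^{-\eta u}\tau_{-u}(V)\,\D u$. This gives \eqref{eq:kubo}.
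\end{proof}

\subsection{The counterexample at the endpoint}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For large $k\in\N$ let $M=k^22^{k^d}$ and $L=k^d$. Then $F(x)=(1+|x|)^{-d}$ satisfies $C^{-1}L\le\sum_xF(x)\le CL$. Let $\Sigma\subset\Lambda$ be the sublattice of spacing $k^2$, which has density $L^{-2}$. On $\ell^2(\Lambda)$ let $\chi$ be multiplication by $1_\Sigma$, and let $\mathsf F$ be convolution with $F$. We have $(F*F)(0)\le C$, $F*F\le CLF$ and $\sum_{y\in\Sigma\setminus\{0\}}F(y)\le C/L$. By Schur's test,
\[
\|\chi\mathsf F\|^2=\|\chi\mathsf F^2\chi\|\le\sum_{y\in\Sigma}(F*F)(y)\le C\,.
\]
So $G:=c\,(\chi\mathsf F+\mathsf F\chi)$ has norm at most $\frac12$ for some $c>0$ independent of $k$.

Take $s=2$ and let $\Hi$ be the Fock space. With $\sigma_x:=c_{x,2}^*c_{x,1}$ and $h_x:=\frac12(c^*_{x,1}c_{x,1}+c_{x,2}c^*_{x,2})$ put
\[
H_0:=\sum_xh_x-\sum_{x,y}G_{xy}\,\sigma_x^*\sigma_y\,,\qquad O_x:=\sigma_x+\sigma_x^*\,,\qquad V:=\sum_xO_x\,.
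\]
Since $\sigma_x^*\sigma_x\le h_x$, we have $H_0\ge\frac12\sum_xh_x$. The vector $\Omega$ in which exactly the modes $(x,2)$ are occupied satisfies $H_0\Omega=0$. It is therefore the unique ground state, and the gap is at least $\frac14$.

On the span of the vectors $\sigma_x^*\Omega$ the operator $H_0$ acts as $1-G$. First order perturbation theory gives $\tr(\rho_1O_x)=-2\sum_y((1-G)^{-1})_{xy}$. The entries of $G$ are non-negative, so
\[
|\tr(\rho_1O_x)|\ge2\sum_yG_{xy}\ge c'L\qquad\text{for }x\in\Sigma\,.
\]
This is the first claim. The unitary $\prod_x(1-2c^*_{x,1}c_{x,1})$ commutes with $H_0$ and reverses the signs of $V$ and $O_x$. Hence $\tr(\rho_0O_x)=\tr(\rho_2O_x)=0$. Choose $\eps=2/(c'L)$, $\eta=\eps^{1/4}$ and $t=0$. Since $|\tr(\rho(0)O_x)|\le1$, every site of $\Sigma$ contributes an error of at least one. For $n=2$ the left-hand side of \eqref{eq:response} is thus at least $L^{-2}$, while the right-hand side is of order $L^{-3}$.
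\end{proof}

\appendix
\section*{Appendices}

The appendices prove Proposition~\ref{prop:growth}. Throughout, $H_0$ is of class $(\alpha,J)$ with $\alpha>d$, all operators lie in $\A(\Lambda)$, and norms are taken on the Fock space. Fix $\beta\in(0,1]$ with $\beta<\alpha-d$. For $\Gamma:\Lambda\to[0,\infty)$ put
\[
|\Gamma|_0:=\sum_z\Gamma(z)\,,\qquad|\Gamma|_\beta:=\sum_z(1+|z|)^\beta\,\Gamma(z)\,.
\]
Both norms are submultiplicative under convolution, and $|F|_\beta\le C$.

\section{Profiles and an exponential bound}\label{app:exp}

We measure how strongly an operator acts near each site, and how much charge it moves there, by commuting it with test operators.

\begin{definition}
A probe is an operator $p$ together with a weight $[p]:\Lambda\to[0,\infty)$, of one of two kinds. Either $p=O\in\A_x$ and $[p]=\|O\|\delta_x$, or $p=\Pot(\varphi)$ and $[p]=|\nabla\varphi|$. For $k\ge1$, a function $a:\Lambda^k\to[0,\infty)$ is a $k$-profile of $A$ if
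\[
\|\Li_{p_1}\cdots\Li_{p_k}A\|\le\sum_{x_1,\dots,x_k}a(x_1,\dots,x_k)\prod_{i=1}^k[p_i](x_i)
\]
for all probes $p_1,\dots,p_k$. The infimum of $\sum a$ over all $k$-profiles is denoted by $\|A\|_{(k)}$. A $1$-profile is simply called a profile.
\end{definition}

We need two elementary facts. Let $X\in\A(Q_R(x))$, let $p$ be a probe, and let $a$ be a profile of $A$. Then $\Li_pX\in\A(Q_{R+2r}(x))$ and
\begin{equation}\label{eq:elem}
\|\Li_pX\|\le C_R\|X\|\sum_{y\in Q_{R+r}(x)}[p](y)\,,\qquad
\|\Li_AX\|\le C_R\|X\|\sum_{y\in Q_R(x)}a(y)\,.
\end{equation}
The first bound is clear for local probes. For $p=\Pot(\varphi)$ it follows by subtracting the constant $\varphi(x)$; in this case the support of $X$ does not grow. The second bound follows from the Leibniz rule, because the finite-dimensional algebra $\A(Q_R(x))$ is generated by the operators $c_i^*c_j$ with $i,j$ at equal or neighbouring sites.

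\begin{lemma}\label{lem:exp}
Let $k\ge0$ and $T\ge1$. There is $\Gamma_k:\Lambda^{k+1}\to[0,\infty)$ with $\sum\Gamma_k\le\E^{CT}$ such that
\begin{equation}\label{eq:kernel}
\|\Li_A\Li_{q_1}\cdots\Li_{q_k}\tau_t(p)\|\le\sum_{y,x_0,\dots,x_k}[p](y)\,\Gamma_k(x_0-y,\dots,x_k-y)\,a(x_0)\prod_{i=1}^k[q_i](x_i)
\end{equation}
for all $|t|\le T$, all probes $p,q_1,\dots,q_k$, all $A$ and all profiles $a$ of $A$. For $k=0$ one can also achieve $|\Gamma_0|_\beta\le\E^{CT}$.
\end{lemma}

\begin{proof}
We treat $t\ge0$; negative times are identical. Put $q_0:=A$, $b_0:=a$, and $b_i:=[q_i]$ for $i\ge1$. For $I\subset\{0,\dots,k\}$ let $\partial_I$ be the product of the maps $\Li_{q_i}$, $i\in I$, in the order of \eqref{eq:kernel}. Then $\partial_I(XY)=\sum_{I'\subset I}(\partial_{I\setminus I'}X)(\partial_{I'}Y)$. Let
\[
b_I(y):=\prod_{i\in I}\ \sum_{x\in Q_{R_1}(y)}b_i(x)\,,
\]
where $R_1$ is a sufficiently large constant. For $I\ne\emptyset$, repeated use of \eqref{eq:elem} gives
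\begin{equation}\label{eq:initial}
\|\partial_Ip\|\le C\sum_y[p](y)\,b_I(y)\,.
\end{equation}
This is immediate for local $p$. For $p=\Pot(\varphi)$ and $I=\{0\}$ it is the definition of a profile. For $p=\Pot(\varphi)$ and any other $I$, the innermost commutator is either zero or a local operator bounded by \eqref{eq:elem}.

Define $u_\emptyset:=1$ and, for $I\neq\emptyset$,
\[
u_I(t,y):=\sup_{O\in\A_y,\ \|O\|\le1}\|\partial_I\tau_t(O)\|\,,\qquad
U_I:=\sum_{I_1\sqcup I_2\sqcup I_3=I}\ \prod_{j=1}^3F*u_{I_j}\,.
\]
The sets $I_j$ may be empty; note that $1\le F*u_\emptyset\le C$.

\emph{Potentials.} We have $[H_0,\Pot(\varphi)]=[K,\Pot(\varphi)]$. By Definition~\ref{def:H}(i) and \eqref{eq:elem}, this is a sum of products of two local operators, at sites $x$ and $y$. Their weight is $F(x-y)$ times a local sum of $|\nabla\varphi|$ near $x$ or $y$. Hence
\begin{equation}\label{eq:pot}
\|\partial_I\tau_t(\Pot(\varphi))\|\le C\sum_z|\nabla\varphi|(z)\Big(b_I(z)+\int_0^tU_I(t',z)\,\D t'\Big)\qquad(I\ne\emptyset)\,.
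\end{equation}

\emph{Local operators.} Since $\A_y$ has bounded dimension, it suffices to consider normal-ordered monomials $O\in\A_y$. Such a monomial satisfies $[\nn_z,O]=\xi(z)O$, where $\xi$ is bounded, supported in $Q_r(y)$, and has sum zero. Consequently
\[
[W,O]=O\,(\Pot(\varphi)+\zeta)\,,\qquad\varphi(z):=\sum_{z'}w(z,z')\,\xi(z')\,,
\]
with a real number $\zeta$. Because $\sum\xi=0$, Definition~\ref{def:H}(ii) gives $|\nabla\varphi|(z)\le CF(z-y)$. The operator $Z(t):=\partial_I\tau_t(O)$ obeys
\[
-\I\dot Z=Z\,\tau_t(\Pot(\varphi)+\zeta)+\partial_I\tau_t([K,O])+\sum_{\emptyset\ne I'\subset I}\partial_{I\setminus I'}\tau_t(O)\ \partial_{I'}\tau_t(\Pot(\varphi))\,.
\]
The first term contains the local electric field, which need not be bounded uniformly in $M$. But it is right multiplication by a self-adjoint operator, so it generates a norm-preserving flow. The commutator $[K,O]$ is a sum of products of three local operators. Two of them lie within distance $2r$ of $y$, and the position of the third is weighted by $F$. Using \eqref{eq:initial} and \eqref{eq:pot}, we obtain
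\begin{equation}\label{eq:volterra}
u_I(t)\le Cb_I+C\int_0^t\bigg[U_I(t')+\sum_{\emptyset\ne I'\subset I}u_{I\setminus I'}(t')\ F*\Big(b_{I'}+\int_0^{t'}U_{I'}(t'')\,\D t''\Big)\bigg]\D t'\,.
\end{equation}

\emph{Induction on $|I|$.} Call a function of $y$ \emph{$I$-controlled} if it is bounded by
\[
\sum_{(x_i)_{i\in I}}\Gamma\big((x_i-y)_{i\in I}\big)\prod_{i\in I}b_i(x_i)\,,
\]
where $\Gamma\ge0$ does not depend on $A$, $a$ or the probes, and $\sum\Gamma\le\E^{CT}$. The function $b_I$ is $I$-controlled. The property is preserved by sums, by convolution with $F$ and by multiplication with $CT$. For disjoint $I'$ and $I''$, the product of an $I'$-controlled and an $I''$-controlled function is $(I'\cup I'')$-controlled.

Suppose that $\sup_{t\le T}u_{I'}(t)$ is $I'$-controlled for all non-empty $I'\subsetneq I$. Then \eqref{eq:volterra} takes the form
\[
u_I(t)\le h+C\int_0^tF*u_I(t')\,\D t'+C^2\int_0^t\!\!\int_0^{t'}F*F*u_I(t'')\,\D t''\,\D t'
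\]
with an $I$-controlled function $h\ge0$. The function $\sum_{j\ge0}\frac{(2Ct)^j}{j!}F^{*j}*h$ satisfies the reverse inequality, so it bounds $u_I(t)$. Hence $\sup_{t\le T}u_I(t)$ is $I$-controlled. For $I=\{0,\dots,k\}$, this and \eqref{eq:pot} give \eqref{eq:kernel}. For $k=0$ all operations are convolutions, and the same estimates hold in the norm $|\cdot|_\beta$.
\end{proof}

\section{From exponential to stretched exponential growth}\label{app:stretched}

Call $\Gamma:\Lambda\to[0,\infty)$ \emph{$T$-admissible} if \eqref{eq:kernel} holds with $k=0$ and $\Gamma_0=\Gamma$. This means that whenever $a$ is a profile of $A$ and $|t|\le T$, the function $y\mapsto\sum_z\Gamma(z)a(y+z)$ is a profile of $\tau_t(A)$. In particular, $\Gamma*\Gamma$ is then $2T$-admissible. The $T$-admissible kernels form a closed set, which is non-empty by Lemma~\ref{lem:exp}. Let $\mu(T)$ be the minimum of $\max\{1,|\Gamma|_\beta\}$ on this set.

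\begin{lemma}\label{lem:stretched}
Let $\gamma:=\frac{2d+1}{2d+1+\beta}$ and $\vartheta_0:=\log_2(1+\gamma)<1$. Then $\mu(T)\le\exp(CT^{\vartheta_0})$ for $T\ge1$.
\end{lemma}

The idea is to split $A$ into two parts. The part acting within a distance $R$ has a norm polynomial in $R$, which the dynamics cannot amplify. The other part sees only the tail of the kernel.

\begin{proof}
Let $\Gamma$ be $T$-admissible with $|\Gamma|_\beta\le\mu:=\mu(T)$, and put $R_0:=\lceil r\mu^{1/(2d+1+\beta)}\rceil$. In Steps 1 to 3 we construct $\Gamma'\ge0$ such that
\begin{equation}\label{eq:improved}
|\Gamma'|_0\le C\mu^\gamma\,,\qquad|\Gamma'|_\beta\le C\mu\,,\qquad
\|[A,\tau_t(O)]\|\le\|O\|\sum_z\Gamma'(z)\,a(y+z)
\end{equation}
for all $O\in\A_y$, $|t|\le T$ and profiles $a$ of $A$. The construction uses only $\Gamma$ and the geometry of the torus, so we may take $y=0$.

\emph{Step 1: averaging over a cube.} Suppose first that $M>40R_0$. By the pigeonhole principle there is an integer $R\in[R_0,2R_0]$ such that the layer $\mathcal B:=\{x:\,||x|-2R|\le r\}$ satisfies
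\begin{equation}\label{eq:pigeon}
R\sum_{x\in\mathcal B}\Gamma(x)+\sum_{|x|\ge R}\Gamma(x)\le C\sum_{|x|\ge R_0}\Gamma(x)\le CR_0^{-\beta}\mu\le C\mu^\gamma\,.
\end{equation}
Let $Q:=Q_{2R}(0)$, and let $\mathcal G$ be the group of second-quantised signed permutations of the modes in $Q$. It is generated by the sign changes $1-2c_i^*c_i$ and the transpositions $1-(c_i-c_j)^*(c_i-c_j)$. It generates the algebra $\A(Q)$, since multiplying a transposition from the left by $c_i^*c_i(1-c_j^*c_j)$ gives $c_i^*c_j$. Therefore
\[
A':=\frac1{|\mathcal G|}\sum_{U\in\mathcal G}UAU^*
\]
commutes with $\A(Q)$.

Every transposition is a product of at most $CR$ transpositions of modes at equal or neighbouring sites. Hence every $U\in\mathcal G$ is a product of at most $CR^{d+1}$ unitaries, each lying in some $\A_z$ with $z\in Q$. It follows that
\begin{equation}\label{eq:near}
\|A-A'\|\le CR^{d+1}\sum_{z\in Q}a(z)\,.
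\end{equation}

If $M\le40R_0$, we take $Q=\Lambda$ instead. Then $A'$ commutes with $\tau_t(O)$, and \eqref{eq:near} holds with $R_0$ in place of $R$. This proves \eqref{eq:improved} with the constant kernel $\Gamma'=CR_0^{d+1}$. We continue with $M>40R_0$.

\emph{Step 2: a profile of $A'$.} We claim that $A'$ has a profile
\begin{equation}\label{eq:aprime}
a'(x)=1_{\{|x|\ge R\}}\,a(x)+\sum_{z\in Q}\Theta(x,z)\,a(z)\,,\qquad
\sum_z\Theta(x,z)\le C\,1_{\{|x|\ge R\}}+CR\,1_{\mathcal B}(x)\,,
\end{equation}
where $\Theta\ge0$ depends only on the geometry. We treat the two kinds of probes separately and add the two resulting kernels $\Theta$.

Let $O'\in\A_x$. If $|x|\le2R-r$, then $O'$ commutes with $A'$. If $|x|>2R+r$, then $O'$ commutes with $\mathcal G$, and $\|[O',A']\|\le a(x)\|O'\|$. Now let $x\in\mathcal B$. For $U\in\mathcal G$, the operator $U^*O'U$ depends only on the action of $U$ on the boundedly many modes in $Q_r(x)\cap Q$. So $U^*O'U=U_x^*O'U_x$, where $U_x$ is independent of $O'$ and is a product of boundedly many sign changes and transpositions. Thus $U_x$ is a product of at most $CR$ local unitaries. If $N_U(x,z)$ of them are located at $z$, then
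\[
\|[U^*O'U,A]\|\le\|O'\|\Big(a(x)+2\sum_{z\in Q}N_U(x,z)\,a(z)\Big)\,.
\]
Averaging over $U$ gives \eqref{eq:aprime} for local probes.

Next consider a probe $\Pot(\varphi)$, and let $\varphi'$ agree with $\varphi$ outside $Q$. Let $A^\circ$ be the average of $A$ over the subgroup of sign changes. Both $A^\circ$ and $A'$ commute with $\nn_z$ for $z\in Q$, and $A'$ is the $\mathcal G$-average of $A^\circ$. Moreover, $\Pot(\varphi1_{Q^c})$ commutes with $\mathcal G$, and $\Pot(\varphi')$ commutes with the sign changes. Hence
\begin{align*}
\|[\Pot(\varphi),A']\|&=\|[\Pot(\varphi1_{Q^c}),A']\|\le\|[\Pot(\varphi1_{Q^c}),A^\circ]\|\\
&=\|[\Pot(\varphi'),A^\circ]\|\le\sum_z|\nabla\varphi'|(z)\,a(z)\,.
\end{align*}
We choose $\varphi'$ so that its gradient does not involve $\nabla\varphi$ near the origin. With $h:=5Re_1$ and $\chi(z):=\min\{1,\max\{0,2-|z|/R\}\}$, let $\varphi':=(1-\chi)\varphi+\chi\,\varphi(\cdot+h)$. Writing $z':=z+e_j$, we have
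\[
\nabla_j\varphi'(z)=(1-\chi(z))\nabla_j\varphi(z)+\chi(z)\nabla_j\varphi(z+h)+\nabla_j\chi(z)\,\big(\varphi(z'+h)-\varphi(z')\big)\,.
\]
The first term vanishes for $|z|\le R$ and accounts for the first term of $a'$. The second term requires $z\in Q$, and then $|z+h|\ge3R$. It contributes at most $1_{\{|x|\ge R\}}$ to $\sum_z\Theta(x,z)$.

The third term requires $R\le|z|,|z'|\le2R$, and $|\nabla_j\chi|\le1/R$. Join $z'$ to $z'+h$ by a path with three straight pieces of length $5R$. The first runs in the direction $\pm e_2$ that increases the modulus of the second coordinate, the second in the direction $e_1$, and the third in the direction opposite to the first. This is where $d\ge2$ is used. The path stays in $\{R\le|x|\le7R\}$, and $|\varphi(z'+h)-\varphi(z')|$ is at most the sum of $|\nabla\varphi|$ along it. All these paths are translates of two fixed ones, so a given site lies on at most $CR$ of them. The third term therefore contributes at most $C1_{\{|x|\ge R\}}$ to $\sum_z\Theta(x,z)$. This proves \eqref{eq:aprime}.

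\emph{Step 3: the improved kernel.} For $O\in\A_0$ with $\|O\|\le1$, the admissibility of $\Gamma$ gives
\[
\|[A,\tau_t(O)]\|\le2\|A-A'\|+\sum_x\Gamma(x)\,a'(x)\le\sum_z\Gamma'(z)\,a(z)\,.
\]
By \eqref{eq:pigeon}--\eqref{eq:aprime}, the kernel $\Gamma'$ is the sum of $\Gamma1_{\{|z|\ge R\}}$ and a function supported in $Q$ whose sum is at most $CR^{2d+1}+C\mu^\gamma\le C\mu^\gamma$. Since $R^\beta\mu^\gamma\le C\mu$, we obtain \eqref{eq:improved}.

\emph{Step 4: the recursion.} Insert \eqref{eq:improved} into \eqref{eq:pot} with $I=\{0\}$. This shows that $\Gamma'':=CT\,F*(\delta_0+\Gamma')$ is $T$-admissible, and $|\Gamma''|_0\le CT\mu^\gamma$ and $|\Gamma''|_\beta\le CT\mu$. Because $(1+|x+y|)^\beta\le(1+|x|)^\beta+(1+|y|)^\beta$, we have $|\Gamma''*\Gamma''|_\beta\le2|\Gamma''|_0|\Gamma''|_\beta$. Therefore
\[
\mu(2T)\le CT^2\mu(T)^{1+\gamma}\,.
\]
Since $\mu(1)\le C$ by Lemma~\ref{lem:exp}, iteration gives $\log\mu(2^j)\le C(1+\gamma)^j$. The lemma follows because $\mu$ is non-decreasing.
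\end{proof}

\section{Proof of Proposition~\ref{prop:growth}}\label{app:higher}

It remains to pass to higher profiles. As in the chain rule for higher derivatives, the term of highest order involves only the first order kernel. The exponential bound is then good enough for all other terms.

\begin{lemma}\label{lem:chain}
Let $\vartheta:=(1+\vartheta_0)/2$. For every $k\ge1$,
\[
\|\tau_t(A)\|_{(k)}\le C\,\E^{C|t|^\vartheta}\sum_{j=1}^k\|A\|_{(j)}\,.
\]
\end{lemma}

\begin{proof}
Let $T\ge1$ and $|t|\le T$. We first show that
\begin{equation}\label{eq:triangular}
\|\tau_t(A)\|_{(k)}\le\mu(T)^k\|A\|_{(k)}+\E^{CT}\sum_{j=1}^{k-1}\|A\|_{(j)}\,.
\end{equation}
Let $a_j$ be a $j$-profile of $A$ for $1\le j\le k$. Take $\Gamma_j$ from Lemma~\ref{lem:exp} for $j\ge1$, and let $\Gamma_0$ be $T$-admissible with $|\Gamma_0|_0\le\mu(T)$. With $Y_i:=\tau_{-t}(p_i)$ we have
\[
\|\Li_{p_1}\cdots\Li_{p_k}\tau_t(A)\|=\|\Li_{Y_1}\cdots\Li_{Y_k}A\|\,.
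\]

We bound, more generally, expressions $\Li_{Y_1'}\cdots\Li_{Y_k'}A'$. Here each primed operator arises from the unprimed one by applying any number of maps $\Li_q$ with probes $q$. The bound is multilinear in the weights of all probes, and is obtained by induction on the number of factors.

Put $Z:=\Li_{Y_2'}\cdots\Li_{Y_k'}A'$. For a probe $q$, the Leibniz rule writes $\Li_qZ$ as a sum of $k$ terms, in which $\Li_q$ falls on one of $Y_2',\dots,Y_k',A'$. Each term is bounded by the induction hypothesis or, if $k=1$, by a profile of $A$. The result has the form $\sum_{x_1}[q](x_1)\,a'(x_1)$ with $a'$ independent of $q$. Thus $a'$ is a profile of $Z$, and \eqref{eq:kernel} with $Z$ in place of $A$ bounds $\|\Li_{Y_1'}Z\|$.

To write down the outcome, record by $\pi(i)>i$ the factor on which the probe created at $Y_i$ falls, with $k+1$ standing for $A$. Put $j_i:=|\pi^{-1}(i)|$. Then $\tau_t(A)$ has the $k$-profile
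\[
(y_1,\dots,y_k)\mapsto\sum_\pi\sum_{x_1,\dots,x_k}a_{j_{k+1}}\big((x_l)_{\pi(l)=k+1}\big)\prod_{i=1}^k\Gamma_{j_i}\big(x_i-y_i,(x_l-y_i)_{\pi(l)=i}\big)\,,
\]
where the arguments are listed in the order of decreasing $l$.

Now sum over $y_1,\dots,y_k$. For $i=1,2,\dots,k$ in turn, carry out the sums over $y_i$ and over those $x_l$ with $\pi(l)=i$. At that stage these variables occur only in the $i$th factor, and the sum equals $\sum\Gamma_{j_i}$ for every $x_i$. So $\pi$ contributes $(\sum a_{j_{k+1}})\prod_{i\le k}\sum\Gamma_{j_i}$. Only the constant map $\pi\equiv k+1$ has $j_{k+1}=k$, and for it $j_1=\dots=j_k=0$. This proves \eqref{eq:triangular}.

For $|t|\le1$ the lemma follows at once. For $|t|>1$ let $T:=\lceil\sqrt{|t|}\,\rceil$, and apply \eqref{eq:triangular} to $T$ steps of length $|t|/T\le T$. Each step multiplies the vector $(\|\cdot\|_{(j)})_{j\le k}$ by at most a triangular matrix, with diagonal entries at most $\mu(T)^k$ and other entries at most $\E^{CT}$. In the $T$th power of this matrix, every product contains fewer than $k$ off-diagonal entries. By Lemma~\ref{lem:stretched}, the entries of that power are at most
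\[
CT^k\,\E^{CT}\mu(T)^{kT}\le\exp(CT^{1+\vartheta_0})\le\exp(C|t|^\vartheta)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Every $X\in\mathcal V$ is a sum of probes whose weights add up to at most $2$ at each site. Hence
\[
\|\Li_XA\|\le2\|A\|_{(1)}\,,\qquad\|\Li_XA\|_{(j)}\le2\|A\|_{(j+1)}\quad(j\ge1)\,.
\]
By \eqref{eq:initial} with $I=\{1,\dots,j\}$, we have $\|O\|_{(j)}\le C\|O\|$ for $O\in\A_x$, and $\|X\|_{(j)}\le C|\Lambda|$ for $X\in\mathcal V$. Since $\Li_{\tau_t(X)}=\tau_t\circ\Li_X\circ\tau_{-t}$, both claims follow from these bounds and finitely many applications of Lemma~\ref{lem:chain}.
\end{proof}

\end{document}
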